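\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant}\def\ge{\geqslant}\def\eps{\varepsilon}
\def\d{\,{\rm d}}\def\lsim{\preccurlyeq}
\def\dbZ{{\mathbb Z}}\def\dbR{{\mathbb R}}
\def\calA{{\mathcal A}}\def\calB{{\mathcal B}}\def\calD{{\mathcal D}}
\def\calF{{\mathcal F}}\def\calK{{\mathcal K}}\def\calN{{\mathcal N}}
\def\calP{{\mathcal P}}\def\calQ{{\mathcal Q}}\def\calY{{\mathcal Y}}
\def\calZ{{\mathcal Z}}
\def\grG{{\mathfrak G}}\def\grJ{{\mathfrak J}}\def\grM{{\mathfrak M}}
\def\grN{{\mathfrak N}}\def\grn{{\mathfrak n}}\def\grS{{\mathfrak S}}

\begin{document}
\title[Diagonal quartic forms]{Large values of quartic Weyl sums and pairs of diagonal quartic forms in twenty variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

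\begin{abstract}
Two diagonal quartic equations in $20$ or more variables satisfy the non-singular Hasse principle, provided that every form in their pencil involves at least $12$ variables. The proof rests on an entangled $19^{\rm th}$ moment of Weyl sums over integers with prescribed prime factors, and on efficient differencing applied to the sets where these sums are large.
\end{abstract}
\maketitle

\section{Introduction}
Two diagonal equations that share their variables can sometimes be solved more economically than two separate ones. For quartic equations this was shown by Br\"udern and Wooley \cite{BW2015}. They needed $22$ variables for a pair, while Vaughan's treatment \cite{Vau1989} of a single equation calls for $12$. In this paper we reduce the number to $20$.

Let $(a_j,b_j)\in\dbZ^2\setminus\{(0,0)\}$ for $1\le j\le s$, and write $\calN(P)$ for the number of solutions of
\begin{equation}\label{1.1}
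a_1x_1^4+\ldots+a_sx_s^4=b_1x_1^4+\ldots+b_sx_s^4=0
\end{equation}
in integers with $|x_j|\le P$. Let $q_0$ be the least number of non-zero terms among $ca_j+db_j$ $(1\le j\le s)$, as $(c,d)$ runs over $\dbZ^2\setminus\{(0,0)\}$.

\begin{theorem}\label{theorem1.1}
Suppose that $s\ge20$ and $q_0\ge12$. If the system \eqref{1.1} has a non-singular solution in $\dbR$ and in every $p$-adic field, then $\calN(P)\gg P^{s-8}$.
\end{theorem}

This conclusion is obtained in \cite{BW2015} for $s\ge22$ and $q_0\ge s-7$, and in the sequel \cite{BW2023} for $s\ge22$ and $q_0\ge12$. The sequel also treats certain block-shaped systems in as few as $18$ variables, and shows that some condition on $q_0$ is necessary. It is conjectured in \cite{BW2015} that $s\ge17$ suffices under suitable rank conditions. We do not reach this, and at the end of \S6 we indicate where our method stops.

The proof has two main parts. A variant of the harmonic analysis in \cite{BW2015,BW2023} shows that if a quartic Weyl sum has tenth moment $O(P^{6+\Delta})$, then a certain entangled $19^{\rm th}$ moment is $O(P^{11+3\Delta/2+\eps})$. Weyl's inequality for a twentieth variable saves $P^{1/8}$, so we require $\Delta<1/12$. The exponent available from \cite{BW2018} is $0.1992$. For a suitable Weyl sum we obtain $\Delta=0.082$.

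To do so we use the efficient differencing of Vaughan \cite{Vau1989} and Wooley \cite{Woo1992,Woo1995}, but apply it to each set of large values separately, with parameters that depend on the size of those values. The iteration on large values, the use of products of primes from disjoint sets, and the removal of common factors in Lemma \ref{lemma3.1} follow Chow and Dietmann \cite{CD}. Their Gram matrix estimate is replaced here by mean square estimates for sums over first and second differences. The short unrestricted factor in our variables is borrowed from Davidson \cite{Dav}. There is also a recent preprint of Wang and Zhao \cite{WZ} on Waring's problem for fourth powers. We have not been able to consult it, and it may overlap with our one-dimensional estimates.

The two mean value theorems are announced in \S2. We set up the differencing in \S3, apply it to large values in \S4, and deduce the tenth moment in \S5 and the $19^{\rm th}$ in \S6. The circle method occupies \S\S7--9.

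Throughout, $P$ is large and $e(z)=e^{2\pi iz}$. Statements involving $\eps$ are asserted for every $\eps>0$. Implicit constants may depend on $\eps$, on the system \eqref{1.1}, and on the parameters $r$ and $\delta$ introduced below.

\section{A tenth moment and a $19^{\rm th}$ moment}
Let $r\ge4$ be an integer, and fix numbers
$$1/(r+2)=\eta_0<\eta_1<\ldots<\eta_r=1/(r+1).$$
Let $\calP_i$ be the set of primes $p\equiv5\pmod 6$ with $P^{\eta_{i-1}}<p\le P^{\eta_i}$, and let $\calP$ be the set of products $p_1\cdots p_r$ with $p_i\in\calP_i$. Define
$$f(\alpha)=\sum_{1\le x\le P}e(\alpha x^4)\quad\text{and}\quad
h(\alpha)=\sum_{b\in\calP}\ \sum_{1\le y\le P/b}e(\alpha(by)^4).$$
An integer $x\le P$ has $O(1)$ divisors in $\calP$. Thus the coefficients of $h$ are bounded non-negative integers.

\begin{theorem}\label{theorem2.1}
When $r$ is sufficiently large, one has
$$\int_0^1|h(\alpha)|^{10}\d\alpha\ll P^{6.082}.$$
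\end{theorem}

\begin{theorem}\label{theorem2.2}
Let $r$ be as in Theorem \ref{theorem2.1}, and let $\Lambda,\Lambda',\Lambda''$ be pairwise linearly independent linear forms in $\alpha$ and $\beta$ with integer coefficients. Then
$$\int_0^1\!\!\int_0^1|h(\Lambda)|^7|h(\Lambda')h(\Lambda'')|^6\d\alpha\d\beta\ll P^{11.123+\eps}.$$
\end{theorem}

\section{Product sums and efficient differencing}
Put $R=P^{1/r}$. In \S\S3--5 we write $A\lsim B$ when $A\ll R^CB$ for a number $C$ that does not depend on $r$, and $A\approx B$ when $A\lsim B\lsim A$. Logarithms and divisor functions of integers of size $P^{O(1)}$ are $\lsim1$.

Let $I$ be a set of at most $r$ indices. For $i\in I$, let $1\le X_i\le R$, and let $\calQ_i$ be a set of primes $p\equiv5\pmod6$ in $(X_i/2,X_i]$. Suppose that the sets $\calQ_i$ are pairwise disjoint. When $T\subseteq I$, let $\calD_T$ be the set of products formed from one prime of each $\calQ_i$ with $i\in T$, and put
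$$X_T=\prod_{i\in T}X_i,\qquad\phi_T(\alpha)=X_T^{-1}\sum_{x\in\calD_T}e(\alpha x^4).$$
We call $\phi=\phi_I$ a {\it product sum} of {\it length} $X=X_I$. Note that $X\le P$, that $\calD_T\subseteq[2^{-r}X_T,X_T]$, and that
\begin{equation}\label{3.1}
\phi(\alpha)=X_T^{-1}\sum_{m\in\calD_T}\phi_{I\setminus T}(m^4\alpha).
\end{equation}
Whenever $1\le Y\le X$, there is a set $T$ with $Y/R\le X_T\le Y$.

A pair $(t,\Delta)$ with $t\ge4$ and $\Delta\ge0$ is {\it admissible} if all product sums satisfy
$$\int_0^1|\phi(\alpha)|^t\d\alpha\lsim X^{\Delta-4}.$$
The pair $(4,2)$ is admissible by Hua's lemma. The admissible pairs form a convex set by H\"older's inequality, and either coordinate may be increased. In verifying admissibility we may assume that $X\ge2$.

For $W\ge1$, let $\omega(\alpha;\phi,W)$ be $W|\phi(\alpha)|$ when this is at least $1$, and $0$ otherwise. For any admissible pair,
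\begin{equation}\label{3.2}
X^4\int_0^1\omega(\alpha;\phi,W)^2\d\alpha\lsim W^tX^\Delta.
\end{equation}
The terms in \eqref{3.1} with $|\phi_{I\setminus T}(m^4\alpha)|<1/(2W)$ contribute at most $1/(2W)$. Hence
\begin{equation}\label{3.3}
\omega(\alpha;\phi,W)\le X_T^{-1}\sum_{m\in\calD_T}\omega(m^4\alpha;\phi_{I\setminus T},2W).
\end{equation}

We first dispose of common factors. Let $\grG=\grG(\phi)$ be the set of $\alpha\in[0,1)$ such that
$$|\phi(\alpha)|>2^{r+1}X_U^{-1}|\phi_{I\setminus U}(d^4\alpha)|$$
for all non-empty $U\subseteq I$ and all $d\in\calD_U$.

\begin{lemma}\label{lemma3.1}
Let $t\ge4$, $\Delta\ge0$ and $t+\Delta\ge5$. If $\int_\grG|\phi|^t\d\alpha\lsim X^{\Delta-4}$ for all product sums, then $(t,\Delta)$ is admissible.
\end{lemma}

\begin{proof}
Let $C$ be the exponent of $R$ in the hypothesis. We prove the bound over $[0,1)$ with the same $C$, by induction on the size of $I$. When $I$ is empty, $\grG=[0,1)$. In general the complement of $\grG$ contributes
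$$\ll\sum_{U\ne\emptyset}X_U^{1-t}\int_0^1|\phi_{I\setminus U}|^t\d\alpha
\ll R^CX^{\Delta-4}\sum_{U\ne\emptyset}X_U^{5-t-\Delta}\ll R^CX^{\Delta-4}.\qedhere$$
\end{proof}

In the next two lemmata, $\omega$ is any bounded measurable non-negative function of period $1$.

\begin{lemma}\label{lemma3.2}
Let $\Phi\in\dbZ[y]$, let $d$ be a natural number, and let $\calY\subseteq[1,X]\cap\dbZ$. Suppose that for each $\rho$, the solutions $y\in\calY$ of $\Phi(y)\equiv\rho\pmod d$ lie in at most $B$ classes modulo $d$. Then
$$\int_0^1\Bigl|\sum_{y\in\calY}e(\alpha\Phi(y))\Bigr|^2\omega(d\alpha)\d\alpha
\le B\int_0^1\bigl(X+2\operatorname{Re}\Sigma(\beta)\bigr)\omega(\beta)\d\beta,$$
where
$$\Sigma(\beta)=\sum_{k\ge1}\ \sum_{y,\,y+kd\in\calY}e\bigl(\beta(\Phi(y+kd)-\Phi(y))/d\bigr).$$
\end{lemma}

\begin{proof}
Put $\alpha=(\beta+j)/d$ with $0\le\beta<1$ and $0\le j<d$. By orthogonality, the mean over $j$ of the square on the left is
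$$\sum_{\rho=1}^d\Bigl|\sum_{\substack{y\in\calY\\ \Phi(y)\equiv\rho\ (d)}}e(\beta\Phi(y)/d)\Bigr|^2
\le B\sum_{\xi=1}^d\Bigl|\sum_{\substack{y\in\calY\\ y\equiv\xi\ (d)}}e(\beta\Phi(y)/d)\Bigr|^2,$$
the inequality being Cauchy's. Now expand the squares.
\end{proof}

Fix $T\subseteq I$, and write
$$M=X_T,\quad K=XM^{-4},\quad Q_1=X/M,\quad\phi_1=\phi_{I\setminus T}.$$
Put $\Psi(y,k,m)=m^{-4}((y+km^4)^4-y^4)$. With $z=2y+km^4$, one has
\begin{equation}\label{3.4}
2\Psi=kz(z^2+k^2m^8)\quad\text{and}\quad\partial\Psi/\partial y=k(3z^2+k^2m^8).
\end{equation}
A {\it difference sum} is a sum
$$F(\beta)=(XKM)^{-1}\sum_{(y,k,m)\in\calF}e(\beta\Psi(y,k,m)),$$
where $\calF$ is a set of triples of natural numbers with $m\in\calD_T$ and $y+km^4\le X$. In particular $k\le16^rK$. We call $F$ {\it complete} when $\calF$ contains all such triples.

\begin{lemma}\label{lemma3.3}
There is a difference sum $F$ such that
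\begin{equation}\label{3.5}
\frac{X^4}{M}\sum_{m\in\calD_T}\int_\grG|\phi(\alpha)|^2\omega(m^4\alpha)\d\alpha
\ll Q_1^4\int_0^1\bigl(K^{-1}+2\operatorname{Re}F(\beta)\bigr)\omega(\beta)\d\beta.
\end{equation}
Moreover, every difference sum satisfies $Q_1^4\int_0^1|F|^2\d\beta\lsim X^2/M$.
\end{lemma}

\begin{proof}
Let $\phi^{(m)}$ be the part of $\phi$ in which $(x,m)=1$, and for $U\subseteq T$ let $m_U$ be the divisor of $m$ in $\calD_U$. By inclusion and exclusion,
$$\phi^{(m)}(\alpha)=\sum_{U\subseteq T}(-1)^{|U|}X_U^{-1}\phi_{I\setminus U}(m_U^4\alpha).$$
Hence $|\phi|\le2|\phi^{(m)}|$ on $\grG$. We apply Lemma \ref{lemma3.2} to $\phi^{(m)}$ with $\Phi(y)=y^4$, $d=m^4$ and $B=4^r$, and sum over $m$ to obtain \eqref{3.5}.

By \eqref{3.4} and a divisor estimate, each value of $\Psi$ arises from $\lsim1$ triples. Thus $\int_0^1|F|^2\d\beta\lsim(XKM)^{-1}$, and it remains to note that $Q_1^4=X^3K$.
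\end{proof}

For the second difference we use a set $U\subseteq I\setminus T$, and write
$$N=X_U,\quad L=XN^{-4},\quad Q_2=X/(MN),\quad\phi_2=\phi_{I\setminus(T\cup U)}.$$
Thus $Q_2^4=X^2KL$. Given $W\ge1$, we put
$$\omega_i(\beta)=\omega(\beta;\phi_i,2^iW)\quad\text{and}\quad D_i=Q_i^4\int_0^1\omega_i^2\d\beta\qquad(i=1,2).$$
With a difference sum $F$ and a set $\calK$ of natural numbers we associate the sum
\begin{equation}\label{3.6}
G(\gamma)=(XKLMN)^{-1}\sum e\bigl(\gamma kl(3w^2+k^2m^8+l^2n^8)\bigr).
\end{equation}
Here $w=2y+km^4+ln^4$, and the sum is over $k\in\calK$, $l\ge1$, $n\in\calD_U$, and those $y,m$ for which $(y,k,m)$ and $(y+ln^4,k,m)$ lie in $\calF$. In particular $l\le16^rL$ and $w\le2X$.

\begin{lemma}\label{lemma3.4}
Let $F$ be a difference sum, let $W\ge1$, and let $1\le N_0\lsim M^3$. Then $U$ and $\calK$ can be chosen so that $N_0\lsim N\le N_0$ and
\begin{equation}\label{3.7}
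\Bigl(Q_1^4\int_0^1|F|\omega_1\d\beta\Bigr)^2\ll D_1Q_2^4\int_0^1(L^{-1}+|G|)\omega_2\d\gamma.
\end{equation}
Moreover, one has $Q_2^4\int_0^1|G|^2\d\gamma\lsim Q_2$.
\end{lemma}

\begin{proof}
Given $k\le16^rK$, discard from $I\setminus T$ each index $i$ for which $\calQ_i$ contains a divisor of $k$. The product of the discarded $X_i$ is $O(K)$, so the product of those remaining is $\gg X/(MK)=M^3$. We can therefore select a set $U(k)$ of remaining indices with $N_0\lsim X_{U(k)}\le N_0$. There are at most $2^r$ possibilities for $U(k)$. By the triangle inequality, we may suppose that $F$ involves only those $k$ with one value $U(k)=U$. Let $\calK$ be the set of these $k$. Every $n\in\calD_U$ is now coprime to $km$.

By Schwarz's inequality and \eqref{3.3}, the left hand side of \eqref{3.7} is at most
$$D_1Q_1^4N^{-1}\sum_{n\in\calD_U}\int_0^1|F(\beta)|^2\omega_2(n^4\beta)\d\beta.$$
Also
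$$|F(\beta)|^2\ll(X^2KM)^{-1}\sum_{k,m}\Bigl|\sum_{y:\,(y,k,m)\in\calF}e(\beta\Psi(y,k,m))\Bigr|^2.$$
If $p\mid n$, then $-3$ is a quadratic non-residue modulo $p$, and $p\nmid km$. By \eqref{3.4}, the derivative of the cubic polynomial $\Psi$ has no zero modulo $p$. Hensel's lemma shows that $\Psi(y,k,m)\equiv\rho\pmod{n^4}$ has at most $3^r$ solutions modulo $n^4$. We obtain \eqref{3.7} from Lemma \ref{lemma3.2} and the identity
$$n^{-4}\bigl(\Psi(y+ln^4,k,m)-\Psi(y,k,m)\bigr)=kl(3w^2+k^2m^8+l^2n^8).$$

Each frequency in \eqref{3.6} arises from $\lsim1$ pairs $(k,l)$. So, by Cauchy's inequality, $(XKLMN)^2\int_0^1|G|^2\d\gamma$ is $\lsim$ the number of solutions of
$$3w_1^2+k^2m_1^8+l^2n_1^8=3w_2^2+k^2m_2^8+l^2n_2^8.$$
Fix $k$ and $l$. A divisor estimate shows that there are $\lsim(MN)^2\le XMN$ solutions with $w_1\ne w_2$. The usual bound for representations as a sum of two squares gives $\lsim XMN$ solutions with $w_1=w_2$. Hence $\int_0^1|G|^2\d\gamma\lsim(XKLMN)^{-1}=Q_2^{-3}$.
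\end{proof}

\section{Large values of product sums}
Write
$$V(W)=X^4\operatorname{meas}\{\alpha\in\grG:|\phi(\alpha)|\ge1/W\},$$
and put $W=X^\sigma$. By a dyadic dissection and Lemma \ref{lemma3.1}, a pair with $t\ge4$, $\Delta\ge0$ and $t+\Delta\ge5$ is admissible provided that
\begin{equation}\label{4.1}
V(W)\lsim X^{t\sigma+\Delta}\qquad(0\le\sigma\le1).
\end{equation}
On the set measured by $V(W)$ one has $1\le W^2|\phi(\alpha)|^2\omega(\alpha;\phi,W)$. Hence \eqref{3.3} and \eqref{3.5} give
\begin{equation}\label{4.2}
V(W)\ll W^2\Bigl(K^{-1}D_1+Q_1^4\int_0^1|F|\omega_1\d\beta\Bigr).
\end{equation}
We are free to choose $T$ in terms of $W$.

\begin{lemma}\label{lemma4.1}
The pair $(5.58,1.21)$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $(8-2\Delta,\Delta)$ is admissible, where $1\le\Delta\le2$, and put
$$\Delta'=(7+2\Delta)/(9-\Delta).$$
We verify \eqref{4.1} for the pair $(8-2\Delta',\Delta')$. When $\sigma\ge1/2$, the bound $V(W)\le X^4$ suffices. Otherwise put $\lambda=1-2\sigma$, and take $M\approx X^\theta$ with $\theta=(4-\Delta)\lambda/(9-\Delta)$. By \eqref{3.2} we have $D_1\lsim W^8X^{\Delta(\lambda-\theta)}$. Then \eqref{4.2}, Schwarz's inequality and Lemma \ref{lemma3.3} yield
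\begin{align*}
V(W)&\lsim W^2\bigl(X^{4\theta-1}D_1+X^{1-\theta/2}D_1^{1/2}\bigr)\\
&\lsim W^8\bigl(X^{(\Delta-1)\lambda+(4-\Delta)\theta}+X^{(1+\Delta/2)\lambda-(1+\Delta)\theta/2}\bigr).
\end{align*}
Both exponents of $X$ in the last line equal $\Delta'\lambda$, as required.

The map $\Delta\mapsto\Delta'$ is a contraction of $[1,2]$ with fixed point $(7-\sqrt{21})/2<1.209$. Starting from $\Delta=2$, we reach a value below $1.21$ in a number of steps independent of $r$. The lemma follows by convexity.
\end{proof}

\begin{lemma}\label{lemma4.2}
The pairs $(6,1.08)$, $(8,0.486)$ and $(128/15,0.369)$ are admissible.
\end{lemma}

\begin{proof}
Let $(t_1,\Delta_1)$ and $(t_2,\Delta_2)$ be admissible. Take $M\approx X^{\theta_1}$ and $N_0=X^{\theta_2}$, where $0\le\theta_2\le3\theta_1$ and $\theta_1+\theta_2\le1$. By \eqref{4.2}, Lemma \ref{lemma3.4} and Schwarz's inequality,
$$V(W)\lsim W^2\bigl(D_1/K+(D_1D_2/L)^{1/2}+D_1^{1/2}(D_2Q_2)^{1/4}\bigr).$$
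By \eqref{3.2} we have $D_i\lsim X^{d_i}$, where
$$d_1=t_1\sigma+\Delta_1(1-\theta_1),\qquad d_2=t_2\sigma+\Delta_2(1-\theta_1-\theta_2).$$
Thus $V(W)\lsim X^E$, with
$$E=2\sigma+\max\Bigl\{d_1+4\theta_1-1,\ \frac{d_1+d_2+4\theta_2-1}2,\ \frac{2d_1+d_2+1-\theta_1-\theta_2}4\Bigr\}.$$
We apply this four times, as recorded in the table. The values of $E$ are rounded up.
\begin{center}\footnotesize
\begin{tabular}{ccc|ccc|cc}
$(t_1,\Delta_1)$&$(t_2,\Delta_2)$&$(t,\Delta)$&$\sigma$&$\theta_1$&$\theta_2$&$E$&$t\sigma+\Delta$\\ \hline
$(5.58,1.21)$&$(5.58,1.21)$&$(6.875,0.789)$&0&0.207&0.235&0.7881&0.789\\
&&&0.326&0.125&0&3.0299&3.03025\\ \hline
$(6.875,0.789)$&$(6.875,0.789)$&$(7.805,0.531)$&0&0.231&0.263&0.5308&0.531\\
&&&0.3&0.131&0.015&2.8723&2.8725\\ \hline
$(7.805,0.531)$&$(6.875,0.789)$&$(8.3,0.415)$&0&0.254&0.263&0.4147&0.415\\
&&&0.3&0.124&0.015&2.9043&2.905\\ \hline
$(8.3,0.415)$&$(7.805,0.531)$&$(8.71,0.334)$&0&0.256&0.277&0.3332&0.334\\
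&&&0.3&0.122&0.008&2.9456&2.947
\end{tabular}
\end{center}
In each block we have $E\le t\sigma+\Delta$ at two values $0$ and $\sigma_0$ of $\sigma$. Between these we interpolate $\theta_1$ and $\theta_2$ linearly. Since $E$ is convex in $(\sigma,\theta_1,\theta_2)$, the bound \eqref{4.1} follows for $0\le\sigma\le\sigma_0$. In each block one also has $t_2<t$ and $t_2\sigma_0+\Delta_2\le t\sigma_0+\Delta$. So for $\sigma>\sigma_0$, the bound \eqref{4.1} follows from the admissibility of $(t_2,\Delta_2)$.

Beginning with Lemma \ref{lemma4.1}, we see in turn that the four pairs in the third column are admissible. Interpolation between consecutive pairs gives exponents below $1.0735$, $0.4854$ and $0.369$ at $t=6$, $8$ and $128/15$ respectively.
\end{proof}

\section{The tenth moment}
For an even moment we may replace the difference sum by a complete one, and then exploit cancellation in the variable $w$ of \eqref{3.6}. This requires a separate treatment of major arcs. Let $\grM(Y;X)$ be the union modulo $1$ of the intervals $|q\alpha-a|\le YX^{-4}$ with $1\le a\le q\le Y$ and $(a,q)=1$. The next lemma adapts to product sums an argument of Liu and Zhao \cite{LZ} and of Br\"udern and Wooley \cite{BWlarge}.

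\begin{lemma}\label{lemma5.1}
Let $(t,\Delta)$ be admissible with $t\ge5$, and let $Y\ge1$. Then
$$X^4\int_{\grM(Y;X)}|\phi(\alpha)|^t\d\alpha\lsim Y^{\Delta/2}.$$
\end{lemma}

\begin{proof}
This is immediate if $X\le2Y^{1/2}$. Otherwise choose $T$ so that $2Y^{1/2}\le Q_1\le2RY^{1/2}$. Let $q\le Y$. The numbers $m\in\calD_T$ with $(q,m^4)=d$ are squarefree multiples of the radical of $d$, so there are at most $Md^{-1/4}$ of them. We sort \eqref{3.1} by $d$ and apply H\"older's inequality. As $t\ge5$, this gives
$$|\phi(\alpha)|^t\lsim M^{-1}\sum_{m\in\calD_T}(q,m^4)^{-1}|\phi_1(m^4\alpha)|^t.$$
We use this bound on the arcs with denominator $q$.

Fix $m$ and $d\mid m^4$, and consider the arcs with $(q,m^4)=d$. The substitution $\beta=m^4\alpha$ maps the arc about $a/q$ into an arc of $\grM(Y;Q_1)$ with denominator $q/d$, and each arc of the latter set arises at most $d$ times. The arcs of $\grM(Y;Q_1)$ are disjoint, since $Q_1^4\ge16Y^2$. On summing over $d$ and $m$, we find that
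$$\int_{\grM(Y;X)}|\phi|^t\d\alpha\lsim M^{-4}\int_0^1|\phi_1|^t\d\beta\lsim X^{-4}Q_1^\Delta.\qedhere$$
\end{proof}

For the rest of this section we take $X^{1/6}\lsim M\le X^{1/6}$ and $N_0=X^{1/10}$. Then
$$K\approx X^{1/3},\quad L\approx X^{3/5},\quad Q_1\approx X^{5/6},\quad Q_2\approx X^{11/15}.$$

\begin{lemma}\label{lemma5.2}
If $G$ is associated with the complete difference sum, then
$$Q_2^4\int_0^1|G|\omega_2\d\gamma\lsim X^{-3/5}D_2+X^{-23/60}D_2^{7/8}+X^{0.04}W^6.$$
\end{lemma}

\begin{proof}
We first separate $w$ from $m$ and $n$, in the manner of \cite{Vau1989}. Since $m$ and $n$ are odd, $w$ runs over the integers $w\equiv k+l\pmod2$ for which both numbers $\frac12(w\pm(km^4+ln^4))$ lie in $[1,X]$. We detect these two conditions by integrating against Dirichlet kernels, which have $L^1$ norm $O(\log X)$. It then suffices to prove the lemma with $|G|$ replaced by $(\calA\calB)^{1/2}$, uniformly in real $\xi$ and $\zeta$, where
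\begin{align*}
\calA(\gamma)&=\frac1{KL}\sum_{k,l}\Bigl|\frac1X\sum_{\substack{1\le w\le2X\\ w\equiv k+l\ (2)}}e(3\gamma klw^2+\xi w)\Bigr|^2,\\
\calB(\gamma)&=\frac1{KL}\sum_{k,l}\Bigl|\frac1{MN}\sum_{m,n}e\bigl(\gamma kl(k^2m^8+l^2n^8)+\zeta(km^4+ln^4)\bigr)\Bigr|^2.
\end{align*}
Here $1\le k\le16^rK$ and $1\le l\le16^rL$. Both $\calA$ and $\calB$ are $O(1)$.

Suppose that $(a,q)=1$, $q\le Q_2^4$ and $|\gamma-a/q|\le q^{-2}$. Weyl differencing, a divisor estimate and \cite[Lemma 2.2]{Vau1997} give
$$\calA(\gamma)\lsim X^{-1}+Q_2^{-4}\sum_{1\le v\ll XKL}\min\{X,\|v\gamma\|^{-1}\}\lsim q^{-1}+X^{-1}+qQ_2^{-4}.$$
By Dirichlet's theorem with parameter $Q_2^4/Y$, it follows that
\begin{equation}\label{5.1}
\calA(\gamma)\lsim Y^{-1}\qquad(1\le Y\le X,\ \gamma\notin\grM(Y;Q_2)).
\end{equation}

We estimate $\calB$ in mean. Open the square, and put $u=m_1^8-m_2^8$ and $v=n_1^8-n_2^8$. The terms are $e(\gamma kl(uk^2+vl^2))$, multiplied by coefficients of modulus $1$ that do not depend on $\gamma$. Those with $u=v=0$ contribute $O((MN)^{-1})$.

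Let $\calB_1$ be the contribution of the terms with $v=0$ and $u\ne0$. Cauchy's inequality, with the sum over $k$ innermost, gives $|\calB_1|^2\ll N^{-2}(K^{-1}+|C_1|)$. Here $M^2K^2LC_1(\gamma)$ is a sum of $O(M^2K^2L)$ terms of modulus $1$, with non-zero frequencies $ul(k_1^3-k_2^3)$. Each frequency occurs $\lsim1$ times, so
\begin{equation}\label{5.2}
\int_0^1|C_1|^2\d\gamma\lsim(M^2K^2L)^{-1}.
\end{equation}

Let $\calB_2$ be the contribution of the terms with $v\ne0$, and put $\Omega=M^2N^2KL^2$. Cauchy's inequality, now with $l$ innermost, bounds $\Omega|\calB_2|^2$ by a constant multiple of a sum of terms of modulus $1$ with frequencies
$$k(l_1-l_2)\bigl(uk^2+v(l_1^2+l_1l_2+l_2^2)\bigr)=\tfrac14kj(4uk^2+vj^2+3vz^2),$$
where $j=l_1-l_2$ and $z=l_1+l_2$. There are $O(\Omega/L)$ terms with $j=0$. If the last factor vanishes, then $u\ne0$, and $m_1,m_2,k$ leave $\lsim1$ choices for the other variables. This accounts for $\lsim M^2K\le\Omega/L$ further terms. Hence $|\calB_2|^2\lsim L^{-1}+|C_2|$, where $\Omega C_2(\gamma)$ is the sum of the terms with non-zero frequency.

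A non-zero frequency arises from $\lsim1$ pairs $(k,j)$. Therefore $\Omega^2\int_0^1|C_2|^2\d\gamma$ is $\lsim$ the number of solutions of
\begin{equation}\label{5.3}
4k^2(u-u')+j^2(v-v')=3(v'z'^2-vz^2),
\end{equation}
counted in terms of $k,j,z,z'$ and the eight variables underlying $u,u',v,v'$. Recall that when $abc\ne0$, the equation $ax^2+by^2=c$ has $O((|abc|Z)^\eps)$ solutions with $1\le x,y\le Z$ (see \cite[Lemma 3.5]{VW}). So the solutions in which both sides of \eqref{5.3} are non-zero number $\lsim KLM^4N^4$. This is at most $\Omega$, because $M^2N^2\le L$. If both sides vanish, choose $k,j,n_1,n_2,z$ in $O(KL^2N^2)$ ways. As $vz^2\ne0$, there are $\lsim1$ choices for $n_1',n_2',z'$. The value of $u-u'$ is now fixed, and Hua's fourth moment estimate for eighth powers leaves $\lsim M^2$ choices for the remaining variables. Thus
\begin{equation}\label{5.4}
\int_0^1|C_2|^2\d\gamma\lsim\Omega^{-1}.
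\end{equation}

Put $C_0=N^{-2}|C_1|+|C_2|$. We have shown that $\calB\lsim X^{-4/15}+C_0^{1/2}$, and \eqref{5.2} and \eqref{5.4} give
$$Q_2^4\int_0^1C_0^2\d\gamma\lsim\frac{X^2}{M^2N^4K}+\frac{X^2}{M^2N^2L}\lsim X^{14/15}.$$
With $Y$ running over the numbers $2^{-i}X$ in $[1,X]$, we deduce from \eqref{5.1} that
$$(\calA\calB)^{1/2}\lsim X^{-3/5}+X^{-1/2}C_0^{1/4}+\sum_YY^{-1/2}\mathbf 1_{\grM(Y;Q_2)}.$$
Multiply by $Q_2^4\omega_2$ and integrate. The first term gives at most $X^{-3/5}D_2$. By H\"older's inequality and the bound $\omega_2^{8/7}\le\omega_2^2$, the second gives $\lsim X^{-1/2}X^{7/60}D_2^{7/8}$. In the third we use $\omega_2\le(4W|\phi_2|)^6$ and Lemma \ref{lemma5.1} with the pair $(6,1.08)$, obtaining $\lsim W^6\sum_YY^{0.04}$. The lemma follows.
\end{proof}

\begin{lemma}\label{lemma5.3}
The pair $(10,0.081)$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $(10,\Delta)$ is admissible, and put $\Delta'=\max\{0.081,\frac5{12}\Delta+0.02\}$. By \eqref{3.1} we have $|\phi(\alpha)|^8\le M^{-1}\sum_m|\phi_1(m^4\alpha)|^8$. We apply \eqref{3.5} with $\omega=|\phi_1|^8$. This function has non-negative Fourier coefficients, so the right hand side of \eqref{3.5} does not decrease when $F$ is replaced by the complete difference sum. With $F$ complete, then,
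\begin{equation}\label{5.5}
X^4\int_\grG|\phi|^{10}\d\alpha\ll Q_1^4\int_0^1(K^{-1}+|F|)|\phi_1|^8\d\beta.
\end{equation}
By Lemma \ref{lemma4.2}, the term $K^{-1}$ contributes $\lsim Q_1^{0.486}/K\lsim X^{0.072}$.

Next, Lemmata \ref{lemma3.4} and \ref{lemma5.2} show that
$$\Bigl(Q_1^4\int_0^1|F|\omega_1\d\beta\Bigr)^2\lsim X^{-3/5}D_1D_2+X^{-23/60}D_1D_2^{7/8}+X^{0.04}W^6D_1.$$
We estimate the three terms by \eqref{3.2}, using the pairs $(8,0.486)$, $(128/15,0.369)$ and $(10,\Delta)$ respectively. In each case the power of $W$ is $W^{16}$. The exponents of $X$ are
$$\tfrac{47}{30}\cdot0.486-\tfrac35<0.162,\qquad\tfrac{59}{40}\cdot0.369-\tfrac{23}{60}<0.162,\qquad\tfrac56\Delta+0.04.$$
Hence $Q_1^4\int_0^1|F|\omega_1\d\beta\lsim W^8X^{\Delta'}$. With $W$ running over the powers of $2$ in $[1,X]$, one has
$$|\phi_1(\beta)|^8\ll X^{-8}+\sum_WW^{-8}\omega(\beta;\phi_1,2W).$$
So \eqref{5.5} is $\lsim X^{\Delta'}$, and $(10,\Delta')$ is admissible by Lemma \ref{lemma3.1}. Lemma \ref{lemma4.2} lets us start with $\Delta=0.369$. Three steps give the exponents $0.174$, $0.093$ and $0.081$.
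\end{proof}

We can now prove Theorem \ref{theorem2.1}. By orthogonality, the tenth moment of $h$ does not decrease when the range of $y$ is extended to $1\le y\le R^2$. Split each $\calP_i$ into dyadic ranges. The extended sum is then a sum of $\lsim1$ terms $X\phi(y^4\alpha)$, where $\phi$ is a product sum of length $X\le P$. By Minkowski's inequality and Lemma \ref{lemma5.3},
$$\int_0^1|h(\alpha)|^{10}\d\alpha\ll P^{6.081+C/r},$$
with $C$ independent of $r$. We fix $r\ge\max\{4,1000C\}$ from now on, and the theorem follows.

\section{The entangled moment}
Let $\calZ$ be a set of $Z$ integers, let $c$ be a non-zero integer, and put
$$J_\nu=\int_0^1|h(\alpha)|^\nu\Bigl|\sum_{n\in\calZ}e(cn\alpha)\Bigr|^2\d\alpha.$$
We use the estimates
\begin{equation}\label{6.1}
J_2\ll PZ+P^{1/2+\eps}Z^{3/2}\quad\text{and}\quad J_4\ll P^3Z+P^{2+\eps}Z^{3/2}.
\end{equation}
With $f$ in place of $h$, these are due to Kawada and Wooley \cite[Lemma 6.1]{KW}; see also \cite[Lemma 2.2]{BW2023}. They pass to $h$ by orthogonality, as does Hua's bound $\int_0^1|h|^4\d\alpha\ll P^{2+\eps}$.

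To prove Theorem \ref{theorem2.2}, write $\Xi=P^{6.082}$ and
$$\psi_\nu(n)=\int_0^1|h(\alpha)|^\nu e(-n\alpha)\d\alpha.$$
Then $\psi_7(n)$ is real, while $\psi_6(n)$ is a non-negative integer that vanishes for $|n|>3P^4$. The integer solutions of $n_1\Lambda+n_2\Lambda'+n_3\Lambda''=0$ are the multiples of one vector $(c_1,c_2,c_3)$ with $c_1c_2c_3\ne0$. On expanding the two sixth powers, we see that the integral in the theorem is the finite sum
$$\sum_n\psi_7(c_1n)\psi_6(c_2n)\psi_6(c_3n).$$
It is therefore enough to show, for $c=c_2$ and $c=c_3$, that
\begin{equation}\label{6.2}
\sum_n|\psi_7(c_1n)|\psi_6(cn)^2\ll P^{2+\eps}\Xi^{3/2}.
\end{equation}

By Parseval's identity, the terms with $|\psi_7(c_1n)|<1$ contribute at most $\int_0^1|h|^{12}\d\alpha\ll P^2\Xi$. The other non-zero terms fall into $O((\log P)^2)$ sets $\calZ$, on each of which $\psi_7(c_1n)$ has constant sign and
$$T_1\le|\psi_7(c_1n)|<2T_1,\qquad T_2\le\psi_6(cn)<2T_2.$$
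Sum the defining integrals over $n\in\calZ$. Schwarz's inequality and Theorem \ref{theorem2.1} give
$$(T_1Z)^2\ll\Xi J_4\quad\text{and}\quad(T_2Z)^2\ll\Xi J_2,$$
where $c_1$ replaces $c$ in the first bound. We distinguish three cases, using \eqref{6.1} in each.

If $Z\le P$, then $T_2^2Z\ll P^{1+\eps}\Xi$. Also $T_1\le\int_0^1|h|^7\d\alpha\ll P^{1+\eps}\Xi^{1/2}$, by Schwarz's inequality and Hua's bound. If $P<Z\le P^2$, then
$$T_1\ll P^{3/2+\eps}\Xi^{1/2}Z^{-1/2}\quad\text{and}\quad T_2^2\ll P^{1/2+\eps}\Xi Z^{-1/2}.$$
If $Z>P^2$, we use also the inequality $J_2\le(ZJ_4)^{1/2}$, and obtain
$$T_1\ll P^{1+\eps}\Xi^{1/2}Z^{-1/4}\quad\text{and}\quad T_2^2\ll P^{1+\eps}\Xi Z^{-3/4}.$$
In all cases $T_1T_2^2Z\ll P^{2+2\eps}\Xi^{3/2}$. This proves \eqref{6.2}, and with it Theorem \ref{theorem2.2}.

To treat $19$ variables along the same lines, one would need an exponent $\Delta<1/12$ at the moment $t=28/3$. Our admissible pairs give only about $0.21$ there.

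\section{Preparations for the circle method}
Assume the hypotheses of Theorem \ref{theorem1.1}, and put $\Lambda_j=a_j\alpha+b_j\beta$. Sort the indices into classes, placing $i$ and $j$ together when $\Lambda_i$ and $\Lambda_j$ are proportional. Let $\mu_1\ge\mu_2\ge\ldots$ be the sizes of the classes, so that $q_0=s-\mu_1$. When $\mu_2\ge6$ and $q_0\ge12$, the conclusion of Theorem \ref{theorem1.1} is \cite[Theorem 1.2]{BW2023}. We may therefore suppose that $\mu_2\le5$.

Label the variables so that the index $1$ lies in a largest class. Let the indices $2,\ldots,20$ consist of $\min\{\mu_1-1,7\}$ further members of this class, together with indices from other classes. This is possible because $s\ge20$ and $q_0\ge12$. Put $H_0=\prod_{j=2}^{20}h(\Lambda_j)$.

\begin{lemma}\label{lemma7.1}
One has
$$|H_0|\le\sum|h(\Lambda_i)|^7|h(\Lambda_j)h(\Lambda_k)|^6,$$
where the sum is over $i,j,k\in\{2,\ldots,20\}$ lying in three distinct classes.
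\end{lemma}

\begin{proof}
At a given point write $h_l=|h(\Lambda_l)|$ for $2\le l\le20$. Choose $i$ with $h_i$ maximal, then $j$ outside the class of $i$ with $h_j$ maximal, and then $k$ outside both classes with $h_k$ maximal. If the first two classes contain $a$ and $b$ of our indices, then $|H_0|\le h_i^ah_j^bh_k^{19-a-b}$. Since $a\le7$, $a+b\le13$ and $h_i\ge h_j\ge h_k$, this is at most $h_i^7h_j^6h_k^6$.
\end{proof}

Let $\delta>0$ be a small constant, to be fixed in \S9, and define
$$g(\alpha)=\sum_{\delta P<x\le P}e(\alpha x^4),\qquad H(\alpha,\beta)=g(\Lambda_1)\prod_{j=2}^sh(\Lambda_j).$$
As the coefficients of $h$ are bounded, orthogonality gives
$$\calN(P)\gg\int_0^1\!\!\int_0^1H(\alpha,\beta)\d\alpha\d\beta.$$
Put $\tau=10^{-3}/(r+2)$ and $Q=P^{100\tau}$. Let $\grN$ be the union modulo $1$ of the disjoint boxes
$$|\alpha-a/q|\le QP^{-4},\qquad|\beta-b/q|\le QP^{-4},$$
with $1\le a,b\le q\le Q$ and $(q,a,b)=1$. Let $\grn$ be its complement in the unit square. Theorem \ref{theorem1.1} follows from the two estimates
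\begin{equation}\label{7.1}
\iint_\grn|H|\d\alpha\d\beta=o(P^{s-8})\quad\text{and}\quad\iint_\grN H\d\alpha\d\beta\gg P^{s-8},
\end{equation}
which we prove in \S\S8 and 9.

We record some classical bounds. Let $S(q,a)=\sum_{x=1}^qe(ax^4/q)$. Let $\kappa$ be the multiplicative function with $\kappa(p^{4l+1})=4p^{-l-1/2}$ and $\kappa(p^{4l+j})=p^{-l-1}$ for $l\ge0$ and $j=2,3,4$. When $(a,q)=1$, one has $q^{-1}S(q,a)\ll\kappa(q)\ll q^{-1/4}$ by \cite[Lemmata 4.3--4.5]{Vau1997}. On the arc of $\grM(P;P)$ about $a/q$, put
$$f^*(a/q+\gamma)=\frac{\kappa(q)P}{(1+P^4|\gamma|)^{1/4}},\qquad g^*(a/q+\gamma)=\frac{\kappa(q)P}{1+P^4|\gamma|}.$$
Let these functions vanish elsewhere and have period $1$. Weyl's inequality and \cite[Theorem 4.1]{Vau1997} show that, for all real $\alpha$,
\begin{equation}\label{7.2}
f(\alpha)\ll f^*(\alpha)+P^{7/8+\eps}\quad\text{and}\quad g(\alpha)\ll g^*(\alpha)+P^{7/8+\eps}.
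\end{equation}

\section{The minor arcs}
We need three auxiliary estimates. The first removes all losses from a moment of $h$, by the duality argument of Hal\'asz and Montgomery in the form used by Bourgain \cite{Bou}. In this section we put $t=11.32$.

\begin{lemma}\label{lemma8.1}
One has $\int_0^1|h(\alpha)|^t\d\alpha\ll P^{t-4}$.
\end{lemma}

\begin{proof}
Let $W\le W_0=P^{0.0623}$, let $\mathcal E$ be the set of $\alpha\in[0,1)$ with $|h(\alpha)|\ge P/W$, and let $\mu$ be its measure. Then
$$\mu P/W\le\int_{\mathcal E}|h|\d\alpha\ll\sum_{x\le P}\Bigl|\int_{\mathcal E}\frac{\overline{h(\alpha)}}{|h(\alpha)|}e(\alpha x^4)\d\alpha\Bigr|.$$
By Cauchy's inequality, \eqref{7.2} and H\"older's inequality,
$$\frac{\mu^2P}{W^2}\ll\int_{\mathcal E}\!\int_{\mathcal E}|f(\alpha-\beta)|\d\alpha\d\beta
\ll\mu^2P^{7/8+\eps}+\mu^{20/11}\Bigl(\int_0^1f^*(\alpha)^{11/2}\d\alpha\Bigr)^{2/11}.$$
The first term on the right may be absorbed on the left, since $0.0623<1/16$. The series $\sum q\kappa(q)^{11/2}$ converges, as its Euler product shows, so the last integral is $O(P^{3/2})$. Hence $\mu\ll W^{11}P^{-4}$. As $h\ll P$ and $t>11$, a dyadic dissection shows that the set where $|h|\ge P/W_0$ contributes $O(P^{t-4})$. By Theorem \ref{theorem2.1}, the rest contributes $\ll(P/W_0)^{1.32}P^{6.082}\le P^{t-4}$.
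\end{proof}

The second estimate is a variant of \cite[Lemma 6.2]{BW2015}.

\begin{lemma}\label{lemma8.2}
Let $\nu>2$, and suppose that $\Lambda_j$ is proportional to neither $\Lambda_1$ nor $\Lambda_i$. Then
$$\int_0^1\!\!\int_0^1g^*(\Lambda_1)^\nu|h(\Lambda_i)|^4|h(\Lambda_j)|^t\d\alpha\d\beta\ll P^{\nu+t-4}.$$
\end{lemma}

\begin{proof}
A non-singular integral linear substitution preserves measure on the torus. So we may suppose that $\Lambda_1=D\alpha$, $\Lambda_j=D\beta$ and $\Lambda_i=A\alpha+B\beta$, with $D>0$ and $A\ne0$. By Lemma \ref{lemma8.1} it suffices to show that, uniformly in $\xi$,
\begin{equation}\label{8.1}
\int_0^1g^*(D\alpha)^\nu|h(A\alpha+\xi)|^4\d\alpha\ll P^\nu.
\end{equation}
For $q\le P$ and real $\zeta$, orthogonality gives
\begin{align*}
\sum_{c=1}^{Dq}\Bigl|h\Bigl(\frac{Ac}{Dq}+\zeta\Bigr)\Bigr|^4
&\ll q\operatorname{card}\{1\le x_1,\ldots,x_4\le P:q\mid A(x_1^4+x_2^4-x_3^4-x_4^4)\}\\
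&\ll P^4\sum_{c=1}^q|q^{-1}S(q,Ac)|^4\ll P^4\sum_{d\mid q}d\kappa(d)^4\ll P^4q^\eps.
\end{align*}
Hence the integral in \eqref{8.1} is
$$\ll P^{\nu+4}\sum_{q\le P}q^\eps\kappa(q)^\nu\int_{-\infty}^\infty(1+P^4|\gamma|)^{-\nu}\d\gamma.$$
Since $\nu>2$, the Euler product of the series converges for small $\eps$, and \eqref{8.1} follows.
\end{proof}

The third is a standard bilinear estimate.

\begin{lemma}\label{lemma8.3}
If $|h(\theta)|\ge P^{1-\tau}$, then there are integers $a$ and $q$ with $1\le q\le P^{40\tau}$ and $|\theta-a/q|\le P^{40\tau-4}$.
\end{lemma}

\begin{proof}
Write the variable of $h$ as $pv$ with $p\in\calP_1$, so that $v\le P/p$ carries a bounded weight independent of $p$. Put $W=P^\tau\log P$. Some range $Y<p\le2Y$, with $P^{1000\tau}\le Y\le P^{1/5}$, contributes $\gg P/W$. By Cauchy's inequality,
$$\sum_{Y<p,p'\le2Y}\Bigl|\sum_{v\le P/\max\{p,p'\}}e(\theta(p^4-p'^4)v^4)\Bigr|\gg PY/W^2.$$
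So there are $\gg Y^2/W^2$ pairs $(p,p')$ with $|p-p'|\gg Y/W^2$ for which the inner sum is $\gg P/(YW^2)$. For such a pair put $u=p^4-p'^4$. Dirichlet's theorem and Weyl's inequality provide a natural number $q'\le W^{17}$ with
\begin{equation}\label{8.2}
\|q'u\theta\|\le W^{17}(Y/P)^4.
\end{equation}

One such pair shows that $\theta=a/q+\gamma$ with $(a,q)=1$, $q\ll W^{17}Y^4$ and $|\gamma|\le W^{17}(Y/P)^4$. For every such pair, both $|q'u\gamma|$ and the right hand side of \eqref{8.2} are then $o(1/q)$. Hence $q\mid q'u$ and $\|q'u\theta\|=|q'u\gamma|$. As $|u|\gg Y^4/W^2$, we obtain $\gamma\ll W^{19}P^{-4}$.

Finally, some values of $p'$ and $q'$ occur together with $\gg Y/W^{19}$ primes $p\ne p'$. These satisfy $p^4\equiv p'^4\pmod{q_1}$, where $q_1=q/(q,q')$. Thus $p'\nmid q_1$, and the primes $p$ lie in $O(P^\eps)$ classes modulo $q_1$. It follows that $Y/W^{19}\ll P^\eps(Y/q_1+1)$, whence $q\le q'q_1\ll W^{36}P^\eps$.
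\end{proof}

We now prove the first estimate in \eqref{7.1}. On bounding $h(\Lambda_j)$ trivially for $j>20$, we see that it suffices to show that $\iint_\grn|g(\Lambda_1)H_0|\d\alpha\d\beta=o(P^{12})$. By Lemma \ref{lemma7.1} and Theorem \ref{theorem2.2}, the term $P^{7/8+\eps}$ in \eqref{7.2} contributes $O(P^{11.998+2\eps})$.

For the term $g^*$ we apply Lemma \ref{lemma7.1} again, and write $h_j=|h(\Lambda_j)|$. After relabelling, we must bound
$$\Upsilon=\iint_\grn g^*(\Lambda_1)h_2^{e_2}h_3^{e_3}h_4^{e_4}\d\alpha\d\beta.$$
Here $(e_2,e_3,e_4)$ is a permutation of $(7,6,6)$, the forms $\Lambda_2,\Lambda_3,\Lambda_4$ are pairwise independent, and neither $\Lambda_3$ nor $\Lambda_4$ is proportional to $\Lambda_1$. Put
$$\lambda=0.499,\qquad\nu=1/\lambda,\qquad\rho=19-\lambda(4+t)-2t(1-\lambda)=0.01268.$$
Remove the factor $(h_2^4h_3^t)^{\lambda/2}(h_2^4h_4^t)^{\lambda/2}$ from the integrand. The remaining exponents of $h_2,h_3,h_4$ lie between $3$ and $5.1<t(1-\lambda)$, and their sum is $2t(1-\lambda)+\rho$. On ordering $h_2,h_3,h_4$ by size, we see that the remaining product is at most
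$$\bigl(h_2^th_3^t+h_2^th_4^t+h_3^th_4^t\bigr)^{1-\lambda}\min\{h_2,h_3,h_4\}^\rho.$$

If $h_3$ and $h_4$ are both at least $P^{1-\tau}$, then Lemma \ref{lemma8.3} places $\alpha$ and $\beta$ within $O(P^{40\tau-4})$ of rationals with a common denominator $O(P^{80\tau})$. Such points lie in $\grN$. So the minimum is less than $P^{1-\tau}$ on $\grn$. By Lemma \ref{lemma8.1} and a linear substitution, each product $h_i^th_j^t$ has integral $O(P^{2t-8})$. H\"older's inequality and Lemma \ref{lemma8.2} now give
$$\Upsilon\ll(P^{\nu+t-4})^\lambda(P^{2t-8})^{1-\lambda}P^{(1-\tau)\rho}=P^{12-\tau\rho},$$
as required.

\section{The major arcs}
Put
$$v(\gamma)=\int_0^Pe(\gamma\xi^4)\d\xi,\qquad w(\gamma)=\int_{\delta P}^Pe(\gamma\xi^4)\d\xi,\qquad c_P=\sum_{b\in\calP}b^{-1}.$$
By Mertens' theorem for arithmetic progressions, $c_P$ tends to $\prod_{i=1}^r\frac12\log(\eta_i/\eta_{i-1})>0$.

Let $q\le Q$, $a\in\dbZ$ and $\gamma\ll QP^{-4}$. Each $b\in\calP$ is coprime to $q$, so $S(q,ab^4)=S(q,a)$. Sorting $y$ into classes modulo $q$ and summing by parts, we obtain
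$$\sum_{y\le P/b}e((a/q+\gamma)(by)^4)=(qb)^{-1}S(q,a)v(\gamma)+O(Q^2).$$
The set $\calP$ has at most $P^{r/(r+1)}\le PQ^{-10}$ elements. Hence
$$h(a/q+\gamma)=c_Pq^{-1}S(q,a)v(\gamma)+O(PQ^{-8}).$$
The same formula holds for $g$, with $w$ in place of $c_Pv$. Since $\grN$ has measure $O(Q^5P^{-8})$, it follows that
\begin{equation}\label{9.1}
\iint_\grN H\d\alpha\d\beta=c_P^{s-1}\grS(Q)\grJ_w(Q)+O(P^{s-8}Q^{-3}),
\end{equation}
where
$$\grS(Q)=\sum_{q\le Q}q^{-s}\sum_{\substack{1\le a,b\le q\\ (q,a,b)=1}}\prod_{j=1}^sS(q,a_ja+b_jb),\qquad
\grJ_w(Q)=\iint\limits_{|\alpha|,|\beta|\le QP^{-4}}\!\!w(\Lambda_1)\prod_{j=2}^sv(\Lambda_j)\d\alpha\d\beta.$$

Define $\grJ_v(Q)$ likewise, with $v$ in place of $w$. We quote the following facts from \cite[Lemmata 3.1 and 3.3]{BW2023}. If $s\ge16$, $q_0\ge12$, and \eqref{1.1} has non-singular solutions in all $p$-adic fields, then $\grS(Q)\gg1$ for large $Q$. If $q_0\ge9$, then
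\begin{equation}\label{9.2}
\iint_{\dbR^2}\prod_{j=1}^s|v(\Lambda_j)|\d\alpha\d\beta\ll P^{s-8},
\end{equation}
and a non-singular real solution ensures that $\grJ_v(Q)\gg P^{s-8}$ for large $Q$.

Deleting $x_1$ from \eqref{1.1} leaves a system with $q_0\ge11$. We apply \eqref{9.2} to that system and use the bound $|v-w|\le\delta P$. This gives $\grJ_w(Q)-\grJ_v(Q)\ll\delta P^{s-8}$, with a constant independent of $\delta$. We fix $\delta$ so small that $\grJ_w(Q)\gg P^{s-8}$. The second estimate in \eqref{7.1} then follows from \eqref{9.1}, and the proof of Theorem \ref{theorem1.1} is complete.

\end{document}
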